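\documentclass[a4paper,12pt]{amsart}
\usepackage[textwidth=455pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\code}{\operatorname{code}}
\newcommand{\canon}{\operatorname{canon}}
\newcommand{\Gov}{G_{ov}}
\newcommand{\cF}{\mathcal{F}}

\title[Testing isomorphism of circular-arc graphs by cutting the circle]
{Testing isomorphism of circular-arc graphs\\ by cutting the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A circular-arc graph records which arcs in a family of arcs of a circle meet.
Krawczyk proved that isomorphism of such graphs can be tested in polynomial time, by
building decomposition trees that describe all their normalized models.
We give a short proof of this theorem which needs no description of the models.

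Cutting a normalized model at a point produces a two-dimensional poset that determines
the graph. We show that a point lying between endpoints from two different parts of the
top level of the modular decomposition of the overlap graph can be located using the
graph alone. This yields an isomorphism-invariant family of $O(n^2)$ posets, and the
least of their codes is a canonical form of the graph.
\end{abstract}

\maketitle

\section{Introduction}

A graph is a \emph{circular-arc graph} if its vertices can be represented by arcs of a
circle so that adjacent vertices are exactly those whose arcs meet. If the arcs leave
some point of the circle uncovered, we get an interval graph. Both classes can be
recognized in linear time (see \cite{McC03} for circular-arc graphs), but their
isomorphism problems have had very different histories.

For interval graphs, Lueker and Booth \cite{LB79} found a linear-time isomorphism test in
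1979. For circular-arc graphs, Hsu \cite{Hsu95} proposed a polynomial-time test in 1995,
and Curtis et al.\ \cite{CLM13} refuted it in 2013. Efficient tests were known for
several subclasses, among them proper and Helly circular-arc graphs \cite{CLM13,KKV}.
Chandoo \cite{Cha18} reduced the general problem to finding, in an isomorphism-invariant
way, the set of arcs passing through some point of the circle, and he found such sets for
the so-called uniform circular-arc graphs.

In 2019 Krawczyk \cite{Kra19} gave a polynomial-time test for the whole class by
repairing and extending the approach of Hsu. In \cite{Kra24} he improved the running time
to linear, and in \cite{Kra24b} he documented further errors in \cite{Hsu95}. Both of his
algorithms rest on a long structure theorem. A different polynomial-time test, based on
coherent configurations, was announced in the preprint \cite{NPZ19}; the later paper
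\cite{Kra24} does not list it as a solution. We use no result of these four papers.

\subsection{Our work}
We give a new proof of the main result of \cite{Kra19}, in the following form.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that computes, for a circular-arc graph $G$, a string
$\canon(G)$ such that $\canon(G)=\canon(G')$ if and only if $G$ and $G'$ are isomorphic.
In particular, isomorphism of circular-arc graphs can be tested in polynomial time.
\end{theorem}

The only results we quote without proof are textbook facts about modules and
two-dimensional posets, stated in Section~\ref{sec:tools}. For the convenience of the
reader we reprove the two other known results that we need, Theorem~\ref{thm:normal} and
Theorem~\ref{thm:gallai}(3). Our aim is simplicity: we obtain neither the linear running
time of \cite{Kra24} nor a description of all normalized models.

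The plan is the following.
\begin{itemize}
\item Section~\ref{sec:normal} introduces normalized models and relates our approach to
the earlier ones.
\item Section~\ref{sec:tools} collects the tools.
\item Section~\ref{sec:cuts} shows how to cut the circle in an invariant way. The key step
is Lemma~\ref{lem:family}.
\item Section~\ref{sec:iso} encodes the resulting posets and proves
Theorem~\ref{thm:main}.
\end{itemize}

\section{Normalized models and two ways of using them}\label{sec:normal}

We write $N[v]$ for the closed neighbourhood of a vertex $v$ of a graph $G=(V,E)$. Distinct
vertices $u,v$ are \emph{twins} if $N[u]=N[v]$, and $v$ is \emph{universal} if $N[v]=V$.
In this section $G$ is a circular-arc graph without twins and universal vertices.

A \emph{model} of $G$ assigns a closed arc $A(v)$ to every $v\in V$, so that all $2|V|$
endpoints are distinct and distinct vertices are adjacent exactly when their arcs meet.
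Every arc runs clockwise from its \emph{left end} to its \emph{right end}.

It is convenient to treat arcs and their complements alike. Let
\[
X=V\cup\{\bar v: v\in V\},
\]
where the $\bar v$ are new symbols, and put $\bar{\bar v}=v$. We call $v$ the
\emph{vertex of} both $v$ and $\bar v$. Given a model, let $A(\bar v)$ be the closure of the
complement of $A(v)$, and for $x\in X$ let $a(x)$ be the left end of $A(x)$. Thus $A(x)$
runs from $a(x)$ to $a(\bar x)$, and $a$ is a bijection from $X$ to the set of endpoints.

\begin{definition}
The relation $\sqsubset$ on $X$ consists of the following pairs, where $u,v\in V$ are
distinct:
\[
\begin{array}{lcl}
u\sqsubset v \text{ and } \bar v\sqsubset\bar u &\text{if}& N[u]\subsetneq N[v],\\[2pt]
u\sqsubset\bar v &\text{if}& uv\notin E,\\[2pt]
\bar u\sqsubset v &\text{if}& uv\in E \text{ and } N[w]\subseteq N[v]
\text{ for all } w\notin N[u].
\end{array}
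\]
A model is \emph{normalized} if, for all $x,y\in X$, we have $x\sqsubset y$ exactly when
$A(x)\subsetneq A(y)$.
\end{definition}

This is the usual notion in different notation. Note that $\sqsubset$ is computed from $G$
alone.

\begin{theorem}[\cite{Hsu95,Tuc80}]\label{thm:normal}
The graph $G$ has a normalized model.
\end{theorem}

\begin{proof}
In any model, $u\sqsubset\bar v$ is equivalent to $A(u)\subsetneq A(\bar v)$, and each of the
other containments of arcs clearly implies the corresponding relation. We need a model in
which the converse holds for $u\sqsubset v$ and for $\bar u\sqsubset v$. In this proof we
speak only of the arcs $A(v)$ with $v\in V$.

Take a model with the largest number of pairs consisting of an arc and an endpoint lying on
it. A \emph{run} is a maximal sequence of consecutive left ends, or of consecutive right
ends. Permuting a run changes neither this number nor the graph. Reorder every run so that
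the arcs of vertices of larger degree start earlier and end later. We claim:
\begin{itemize}
\item[$(*)$] The first left end after the right end of $v$ belongs to a vertex
$w\notin N[v]$.
\end{itemize}
Indeed, after permuting a run, these two ends become consecutive. If $w=v$, then $v$ is
universal. If $w$ is adjacent to $v$, then exchanging the two ends keeps the graph and
increases the number of pairs. This proves $(*)$, and its mirror image holds likewise.

Let $u\sqsubset v$, and suppose that the right end of $v$ lies on $A(u)$. Walk clockwise
from it to the right end of $u$. As $v$ has larger degree than $u$, we must pass a left
end. By $(*)$, the first one belongs to a vertex of $N[u]\setminus N[v]$, a contradiction.
Symmetrically, the left end of $v$ is not on $A(u)$. Since the two arcs meet,
$A(u)\subsetneq A(v)$.

Let $\bar u\sqsubset v$, and let the first left end after the right end of $u$ belong to
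$w$. By $(*)$ we have $w\notin N[u]$, so $w\neq v$ and $N[w]\subsetneq N[v]$. By the
previous paragraph $A(w)\subsetneq A(v)$, and by the choice of $w$ the arc $A(v)$ extends
back to the right end of $u$. Symmetrically, it contains the left end of $u$. So it
contains $A(u)$ or $A(\bar u)$. The first option would make $v$ universal.
\end{proof}

In particular, $x\sqsubset y$ if and only if $\bar y\sqsubset\bar x$.

\begin{definition}
Distinct vertices $u,v$ \emph{overlap} if neither of $u,\bar u$ is related by $\sqsubset$
to either of $v,\bar v$. The \emph{overlap graph} $\Gov$ has vertex set $V$, and its edges
are the overlapping pairs. Two elements of $X$ \emph{overlap} if their vertices do.
\end{definition}

Non-adjacent vertices do not overlap, so $\Gov$ is a subgraph of $G$.

\begin{claim}\label{cl:geometry}
Fix a normalized model, and let $t,z\in X$ have different vertices.
\begin{enumerate}
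\item If $t$ and $z$ overlap, then the ends of $A(t)$ and $A(z)$ alternate on the circle.
\item Otherwise, $a(t)\in A(z)$ if and only if $t\sqsubset z$ or $\bar t\sqsubset z$.
\end{enumerate}
\end{claim}

\begin{proof}
Both ends of $A(t)$ lie on $A(z)$ exactly when $A(z)$ contains $A(t)$ or $A(\bar t)$, that
is, when $t\sqsubset z$ or $\bar t\sqsubset z$. The same is true with $\bar z$ in place of
$z$. The ends alternate exactly when neither of these two cases occurs.
\end{proof}

\subsection{The approach of Hsu and Krawczyk}
The papers \cite{Hsu95,Kra19,Kra24} describe all normalized models along the modular
decomposition of $\Gov$. In \cite{Kra19} this requires a uniqueness theorem for prime overlap
graphs, proved by split decomposition, then a refinement of modules into consistent
submodules, and then a further tree that records how the components of $\Gov$ lie in one
another. The isomorphism test compares all these structures.

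\subsection{Our approach}
We keep the overlap graph, but use only the top level of its modular decomposition, and
only to find one point of the circle. Once we know which arcs pass through that point, the
problem becomes a problem about two-dimensional posets.

Most of the ingredients are known. Replacing the arcs through a point by their complements
is due to McConnell \cite{McC03}. Its use for canonization is due to K\"obler, Kuhnert, and
Verbitsky \cite{KKV} and to Chandoo \cite{Cha18}, whose work is the closest to ours:
Lemma~\ref{lem:family} supplies what he calls invariant flip sets. Francis, Hell, and
Stacho \cite{FHS15} add the complements of all arcs, and use a forcing relation to find a
flip set for the purpose of recognition. Our signings are a special case of the equations
of Naji \cite{Naj85} for circle graphs. The passage to a two-dimensional poset is in the
spirit of Rotem and Urrutia \cite{RU82} and of Spinrad \cite{Spi88}, and the code of the
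poset follows Colbourn's method for permutation graphs \cite{Col81}.

The new ingredient is the choice of the point. A theorem of Gallai determines, up to one
global sign, the position of an endpoint with respect to every arc from a \emph{different}
part of $\Gov$. We cut between two consecutive endpoints from different parts. Every arc
is outside at least one of these two parts, so we can tell whether it passes through the
cutting point.

\section{Tools}\label{sec:tools}

\subsection{Modular decomposition}
Let $H$ be any graph with at least two vertices. A non-empty set $M\subseteq V(H)$ is a
\emph{module} if every vertex outside $M$ is adjacent to all or to none of $M$. The
\emph{parts} of $H$ are:
\begin{itemize}
\item the components of $H$, if $H$ is disconnected,
\item the components of the complement $\overline H$, if $\overline H$ is disconnected,
\item the maximal modules different from $V(H)$, otherwise.
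\end{itemize}
The graphs $H$ and $\overline H$ have the same parts, and the parts can be computed in
polynomial time \cite{MS99}. An edge is \emph{outer} if its ends are in different parts.
Two distinct edges $uw$ and $vw$ are \emph{linked} if $uv$ is not an edge. The
\emph{classes} of $H$ are the classes of the equivalence relation on edges generated by
being linked.

\begin{theorem}[\cite{Gal67}]\label{thm:gallai}
For every graph $H$ with at least two vertices:
\begin{enumerate}
\item The parts are modules, and they partition $V(H)$ into at least two sets.
\item In a transitive orientation of $H$, all edges between two given parts have the same
direction.
\item If $H$ and $\overline H$ are connected, then the outer edges form a single class.
\end{enumerate}
\end{theorem}

Statement (3) is often quoted for comparability graphs only. We need it for arbitrary
graphs, so we recall how it follows from (1).

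\begin{proof}[Proof of (3)]
An edge linked to an edge inside a module lies inside that module. So the outer edges form
a union of classes. Let $C$ be one of them and let $S$ be the set of ends of its edges. A
vertex outside $S$ is adjacent to both or to neither of the ends of each edge of $C$, and
these edges form a connected graph. Hence $S$ is a module. It meets two parts, so
$S=V(H)$.

Suppose $C'$ is another class of outer edges. It also covers $V(H)$, so there are edges
$uv\in C$ and $uw\in C'$. They are not linked, so $vw$ is an edge, and by symmetry we may
assume $vw\notin C$. Call an edge of $C$ \emph{good} if $w$ is joined to both its ends by
edges outside $C$. Then $uv$ is good. Let $bc$ be good and let $bd$ be linked to it. Then
$d\neq w$, as $w$ is adjacent to $c$. Moreover, $wd$ is an edge, as otherwise $bw$ would be
linked to $bd\in C$. Finally, $wd$ is linked to $wc$, so $wd\notin C$ and $bd$ is good. Thus
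all edges of $C$ are good. This gives $w\notin S$, a contradiction.
\end{proof}

\subsection{Two-dimensional posets}
A pair $(M,\prec)$ is a \emph{two-dimensional poset} if there are linear orders $<_1$ and
$<_2$ on $M$, possibly equal, such that $x\prec y$ exactly when $x<_1y$ and $x<_2y$. These
two orders form a \emph{realizer}. Given a binary relation, one can test in polynomial time
whether it has a realizer and, if so, find one \cite{DM41,MS99}.

\begin{claim}\label{cl:two}
Let $(M,\prec)$ be a two-dimensional poset with $|M|\geq2$ whose comparability graph $H$ is
connected. The parts of $H$ are intervals of both orders of any realizer, and so a realizer
gives two enumerations of the parts. The set of these enumerations does not depend on the
realizer.
\end{claim}

\begin{proof}
The relation $\prec$ is a transitive orientation of $H$. The restrictions of $<_1$ and
$<_2$ to incomparable pairs are mutually reverse transitive orientations of $\overline H$.
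The first assertion now follows from Theorem~\ref{thm:gallai}(1) and (2), applied to $H$
and $\overline H$.

If $\overline H$ is disconnected, then $\prec$ itself orders the parts linearly. Otherwise,
note that in a transitive orientation two linked edges both enter or both leave their
common end. By Theorem~\ref{thm:gallai}(3), any two transitive orientations of
$\overline H$ therefore agree on all outer edges or disagree on all of them. So a change of
the realizer can only exchange the two enumerations.
\end{proof}

\section{Cuts of normalized models}\label{sec:cuts}

Call a circular-arc graph \emph{reduced} if it has at least two vertices, no twins, and a
connected complement. Such a graph has no universal vertices. In this section $G=(V,E)$ is a
reduced graph with $n$ vertices, and $m$ assigns a positive integer to each vertex.
Isomorphisms of such pairs $(G,m)$ are required to preserve $m$.

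\subsection{From cuts to posets}
Let $F\subseteq X$ contain exactly one of $v,\bar v$ for each $v\in V$. Think of $F$ as the
set of arcs that miss a given point. Define a relation $\prec_F$ on $X$ by the table
\[
\begin{array}{l|l}
\text{case} & \text{$x\prec_F y$ holds}\\ \hline
x,y\in F \text{ or } x,y\notin F & \text{if and only if } x\sqsubset y\\
x\notin F,\ y\in F & \text{if and only if } y\not\sqsubset x\\
x\in F,\ y\notin F & \text{never.}
\end{array}
\]

\begin{definition}
The set $F$ is a \emph{cut} if $(X,\prec_F)$ is a two-dimensional poset and, in addition,
$x\sqsubset y$ and $y\in F$ imply $x\in F$.
\end{definition}

We can test in polynomial time whether $F$ is a cut.

\begin{lemma}\label{lem:point}
Fix a normalized model and a point $p$ of the circle that is not an endpoint. Then
$F_p=\{z\in X: p\notin A(z)\}$ is a cut.
\end{lemma}

\begin{proof}
Let $F=F_p$. Clearly $F$ contains exactly one of $v,\bar v$ for each $v$, and the second
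condition of the definition holds. Let $d(x)$ be the clockwise distance from $p$ to $a(x)$.
Then $x\in F$ exactly when $d(x)<d(\bar x)$, and in this case we identify $A(x)$ with the
interval $[d(x),d(\bar x)]$. It suffices to show that
\begin{equation}\label{eq:realizer}
x\prec_F y\iff d(x)>d(y)\text{ and }d(\bar x)<d(\bar y).
\end{equation}
For $x,y\in F$ the right side says that $A(x)\subsetneq A(y)$, that is, $x\sqsubset y$. For
$x,y\notin F$ it says that $A(\bar y)\subsetneq A(\bar x)$, which again means
$x\sqsubset y$. For $x\notin F$ and $y\in F$ it says that the intervals $A(\bar x)$ and
$A(y)$ meet, that is, $y\not\sqsubset x$. For $x\in F$ and $y\notin F$ it is false, since it
would give $d(y)<d(x)<d(\bar x)<d(\bar y)<d(y)$.
\end{proof}

\begin{definition}
A \emph{symmetric poset} is a two-dimensional poset $(Y,\prec)$ with an involution
$x\mapsto\bar x$ without fixed points and a colouring $c\colon Y\to\mathbb Z$, such that for
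all $x,y\in Y$:
\[
x\prec y\iff\bar y\prec\bar x,\qquad
\text{$x$ and $\bar x$ are comparable},\qquad
c(\bar x)=-c(x).
\]
Isomorphisms of symmetric posets preserve the order, the involution, and the colours.
\end{definition}

For a cut $F$, let $P_F$ be the poset $(X,\prec_F)$ with the involution $x\mapsto\bar x$ and
the colours $c(v)=m(v)$ and $c(\bar v)=-m(v)$ for $v\in V$.

\begin{lemma}\label{lem:recover}
For every cut $F$, the structure $P_F$ is a symmetric poset, and it determines $(G,m)$ up
to isomorphism.
\end{lemma}

\begin{proof}
Since $x\sqsubset y$ is equivalent to $\bar y\sqsubset\bar x$, the table shows that
$x\prec_Fy$ is equivalent to $\bar y\prec_F\bar x$. It also shows that
$F=\{y\in X:\bar y\prec_F y\}$. Hence every $y$ is comparable with $\bar y$, and $P_F$ is a
symmetric poset which determines $F$.

The colours determine $V$ and $m$. Distinct $u,v\in V$ are non-adjacent exactly when
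$u\sqsubset\bar v$, so it remains to recover $\sqsubset$. The table tells us whether
$x\sqsubset y$ in all cases except when $x\notin F$ and $y\in F$. In that case
$x\not\sqsubset y$, because $F$ is a cut.
\end{proof}

\subsection{An invariant family of cuts}
The complement of $\Gov$ contains the complement of $G$, so it is connected. By the
\emph{part of} $x\in X$ we mean the part of $\Gov$ containing the vertex of $x$. Let $D$ be
the set of ordered pairs of elements of $X$ that overlap and have different parts.

\begin{definition}
A \emph{signing} is a map $s\colon D\to\{+1,-1\}$ such that:
\begin{itemize}
\item[(S1)] $s(x,y)=-s(y,x)=-s(\bar x,y)$ whenever $(x,y)\in D$,
\item[(S2)] $s(x,z)=s(y,z)$ whenever $(x,z),(y,z)\in D$ and $x\sqsubset y$.
\end{itemize}
\end{definition}

\begin{claim}\label{cl:few}
There are at most two signings, and they can be listed in polynomial time.
\end{claim}

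\begin{proof}
If $\Gov$ is disconnected, then $D$ is empty and so is the only signing. Suppose $\Gov$ is
connected. Each outer edge of $\Gov$ gives eight pairs in $D$, and by (S1) the value on any
one of them determines the other seven. If outer edges $uw$ and $vw$ are linked, then $u$
and $v$ do not overlap, so some $x\in\{u,\bar u\}$ and $y\in\{v,\bar v\}$ are related by
$\sqsubset$. Then (S2) gives $s(x,w)=s(y,w)$, so the values on one of the two edges
determine those on the other. By Theorem~\ref{thm:gallai}(3), a single value thus
determines $s$. We try both possibilities for this value, propagate it, and check (S1) and
(S2).
\end{proof}

Given a signing $s$ and elements $z,t\in X$ with different parts, say that $z$
\emph{covers} $t$ under $s$ if
\[
t\sqsubset z,\qquad\text{or}\qquad \bar t\sqsubset z,\qquad\text{or}\qquad
(z,t)\in D\text{ and }s(z,t)=+1.
\]

\begin{claim}\label{cl:cover}
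For every normalized model there is a signing $s$ such that, for all $z,t\in X$ with
different parts, $z$ covers $t$ under $s$ if and only if $a(t)\in A(z)$.
\end{claim}

\begin{proof}
For $(z,t)\in D$ put $s(z,t)=+1$ if $a(t)\in A(z)$, and $s(z,t)=-1$ otherwise. If
$(x,y)\in D$, then the ends of $A(x)$ and $A(y)$ alternate, so exactly one of these arcs
contains the left end of the other. Also, exactly one of $A(x)$ and $A(\bar x)$ contains
$a(y)$. This is (S1). In the setting of (S2), each of $A(x)$ and $A(y)$ contains exactly one
end of $A(z)$, and it is the same end because $A(x)\subseteq A(y)$. So $s$ is a signing. The
required equivalence holds by the definition of $s$ if $z$ and $t$ overlap, and by
Claim~\ref{cl:geometry}(2) if they do not.
\end{proof}

\begin{lemma}\label{lem:family}
One can compute in polynomial time a non-empty family $\cF(G)$ of at most $8n^2$ cuts of a
reduced graph $G$, so that every isomorphism $G\to G'$ carries $\cF(G)$ onto $\cF(G')$.
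\end{lemma}

\begin{proof}
Let $s$ be a signing and let $x,y\in X$ have different parts. For $z\in X$, put $t_z=y$ if
$z$ has the same part as $x$, and $t_z=x$ otherwise. In both cases $z$ and $t_z$ have
different parts, so we may define
\[
F(s,x,y)=\{z\in X: \text{$z$ does not cover $t_z$ under $s$}\}.
\]
Let $\cF(G)$ consist of those sets $F(s,x,y)$ that are cuts. The bounds on the size and on
the running time follow from Claim~\ref{cl:few}. The definition refers only to $G$ and
involves no choices, so the family is preserved by isomorphisms (extended to $X$ in the
obvious way).

To see that the family is non-empty, take a normalized model and the signing $s$ given by
Claim~\ref{cl:cover}. There are at least two parts, so some two consecutive endpoints
$a(x)$ and $a(y)$ are such that $x$ and $y$ have different parts. Pick a point $p$ in the gap
between them. For any $z\in X$, the point $a(t_z)$ is not an end of $A(z)$, and no endpoint
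lies in the gap between it and $p$. Hence
\[
p\in A(z)\iff a(t_z)\in A(z)\iff\text{$z$ covers $t_z$ under $s$}.
\]
So $F(s,x,y)=F_p$, and this set is a cut by Lemma~\ref{lem:point}.
\end{proof}

Note that the model appears only in the analysis. The algorithm never constructs one.

\section{Isomorphism of circular-arc graphs}\label{sec:iso}

\subsection{Codes of symmetric posets}

\begin{lemma}\label{lem:code}
One can compute in polynomial time, for a symmetric poset $P$, a string $\code(P)$ such that
$\code(P)=\code(P')$ if and only if $P$ and $P'$ are isomorphic.
\end{lemma}

\begin{proof}
Let $Y$ be the ground set of $P$. Split $Y$ into the parts of its comparability graph, split
each of these in the same way, and continue until only singletons remain. Fewer than $2|Y|$
sets arise. For $M\subseteq Y$ let $\bar M=\{\bar x:x\in M\}$, and call $M$ \emph{closed} if
$\bar M=M$ and \emph{free} if $\bar M\cap M=\emptyset$. The involution is an automorphism of
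the comparability graph, so it permutes the parts of a closed set. Subsets of a free set are
free. Hence every set that arises is closed or free.

We define $\code(M)$ for these sets recursively, and put $\code(P)=\code(Y)$. Codes are
nested lists, written as strings and compared lexicographically.
\begin{itemize}
\item If $M=\{x\}$, then $\code(M)=(0,c(x))$.
\item If the comparability graph of $M$ is disconnected, then $\code(M)=(1,L)$, where $L$
is the sorted list of the codes of the parts.
\item Otherwise, Claim~\ref{cl:two} gives two enumerations of the parts, possibly equal. The
\emph{record} of an enumeration $M_1,\dots,M_k$ consists of the list
$\code(M_1),\dots,\code(M_k)$ and the sorted lists of the sets
\[
\{(i,j):M_i\prec M_j\}\qquad\text{and}\qquad\{(i,j):\bar M_i=M_j\},
\]
where $M_i\prec M_j$ means that $x\prec y$ for all $x\in M_i$ and $y\in M_j$. We put
$\code(M)=(2,R)$, where $R$ is the smaller record.
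\end{itemize}
The code of $M$ contains the code of each part once, together with polynomially many further
symbols. So all codes are computed in polynomial time. By Claim~\ref{cl:two}, isomorphic
symmetric posets get the same code.

For the converse, let $M$ and $M'$ be sets arising from $P$ and $P'$ that have equal codes
and are both closed or both free. We show by induction on $|M|$ that there is a
colour-preserving order isomorphism $g\colon M\to M'$, which commutes with the involutions if
$M$ is closed. For the ground sets of $P$ and $P'$ this is what we need.

The case of singletons is clear. Otherwise, the parts can be enumerated as $M_1,\dots,M_k$
and $M'_1,\dots,M'_k$ so that $\code(M_i)=\code(M'_i)$ and
\[
M_i\prec M_j\iff M'_i\prec M'_j,\qquad\qquad \bar M_i=M_j\iff\bar M'_i=M'_j.
\]
In the connected case this is written in the record. In the disconnected case no two parts
are comparable. Moreover, all parts of a closed set are then closed, because $x$ and $\bar x$
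are comparable, while the relation $\bar M_i=M_j$ never holds in a free set.

In particular, $M_i$ and $M'_i$ are both closed or both free, and induction gives maps
$g_i\colon M_i\to M'_i$. Whenever $\bar M_i=M_j$ with $i<j$, replace $g_j$ by the map
$x\mapsto\overline{g_i(\bar x)}$. This map is again a colour-preserving order isomorphism
$M_j\to M'_j$, because each involution reverses the order and negates the colours. By
Theorem~\ref{thm:gallai}(1) and (2), the relation between elements of different parts depends
only on the parts. So the union of the maps $g_i$ is the required map $g$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $G$ be reduced, with positive integer weights $m$, and put
\[
\canon(G,m)=\min\{\code(P_F):F\in\cF(G)\}.
\]
By Lemmas~\ref{lem:recover}, \ref{lem:family}, and~\ref{lem:code}, this string is well
defined, is computable in polynomial time, and is the same for isomorphic pairs. Conversely,
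if $\canon(G,m)=\canon(G',m')$, then $P_F$ and $P_{F'}$ are isomorphic for some cuts $F$ of
$G$ and $F'$ of $G'$. By Lemma~\ref{lem:recover}, the pairs $(G,m)$ and $(G',m')$ are
isomorphic.

Next let $G$ be a circular-arc graph with a connected complement. If it has one vertex, let
$\canon(G)$ be a fixed string that is not a code. Otherwise, keep one vertex from each class
of vertices with equal closed neighbourhoods, and let $m$ record the sizes of the classes.
The resulting induced subgraph $G_0$ is a circular-arc graph without twins. Non-adjacent
vertices of $G$ lie in different classes, whose representatives are non-adjacent. Hence $G_0$
has at least two vertices and a connected complement, so it is reduced. The isomorphism types
of $G$ and of $(G_0,m)$ determine each other, and we put $\canon(G)=\canon(G_0,m)$.

Finally, any circular-arc graph $G$ is the join of the circular-arc graphs that it induces on
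the components of its complement. Two graphs are isomorphic exactly when these subgraphs can
be matched in isomorphic pairs. So, if the complement of $G$ is disconnected, we let
$\canon(G)$ be the sorted list of the strings of these subgraphs, marked as such a list.
\end{proof}

\end{document}
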